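# A short proof of the inclusion–truncation biadjunction for algebraic quantum field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Perin, Schenkel and Woike proved that algebraic quantum field theories (AQFTs) form a coreflective full 2-subcategory of their 2-categorical AQFTs. We give a self-contained proof that verifies no coherence diagram and uses no tensor product of categories. The axioms in arity zero say that every structure map preserves base points, and two parallel maps of this kind between functors on module categories are always equal. The same argument gives a short proof of their Hopf–Galois criterion for orbifold theories.

## 1. Introduction

An AQFT assigns algebras to spacetimes. A 2AQFT assigns locally presentable linear categories to spacetimes. Taking categories of modules gives an inclusion $\iota$ of AQFTs into 2AQFTs. Taking endomorphisms of a distinguished object gives a truncation $\pi$ in the other direction.

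The main theorem of [BPSW], Theorem 4.3, holds for every orthogonal category $\overline{\mathbf C}$ and every field of characteristic zero. It says that $\pi$ and the natural isomorphism $\eta:\mathrm{id}\cong\pi\iota$ induce equivalences
$$\mathbf{2AQFT}(\overline{\mathbf C})(\iota A,Y)\ \simeq\ \mathbf{AQFT}(\overline{\mathbf C})(A,\pi Y).$$
Thus $\iota\dashv\pi$ is a biadjunction that makes AQFTs a coreflective full 2-subcategory.

### Previous work

The proof in [BPSW] is the only proof of this statement that I know; [BS] is a later survey of the subject. It imports the universal property of module categories and the Kelly–Deligne tensor product, as presented in [BCJF]. These reduce the axioms for 1-morphisms and 2-morphisms to diagrams at the free module of rank one. Those diagrams must then be checked, as must the seven axioms for $\iota A$. The checks are not written out there.

For a single algebra, the underlying fact is the Eilenberg–Watts theorem [E, W]. A pointed form appears in [JF, Remark 4.5]. Lurie proved an ∞-categorical coreflection theorem for algebras and pointed categories, and its compatibility with tensor products ([L1, Theorem 2.3.8], [L2, §4.8.5]). Deducing the statement above from his results would also require passing to algebras over an operad, comparing with the explicit 2-category of [BPSW], and treating 2-morphisms not assumed invertible.

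### What is new

The new point is that the coherence checks are unnecessary, even at the free module. The proof rests on two facts.

* Two parallel *pointed* transformations between functors on module categories are equal (Lemma 1).
* All structure transformations of 2AQFTs and their morphisms are pointed. This is literally what their axioms say in arity zero (Lemma 3).

Each axiom that we have to establish equates two such transformations, so it holds. This one argument replaces eleven families of checks: seven for objects, three for 1-morphisms and one for 2-morphisms. Lemma 3 is no extra cost, since its identities are the ones used to show that $\pi$ is well defined.

We construct $\pi$ and $\iota$ along the way. The only tools are the Yoneda lemma and free presentations of modules. The proof works over any commutative ring, for any unital operad, and without local presentability.

Section 5 derives the other principal result of [BPSW], Theorem 5.11. Its original proof uses a theorem of Doi and Takeuchi [DT] and an omitted calculation showing that objectwise equivalences are equivalences. We need neither.

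The arguments for Lemmas 1 and 2 are those of Eilenberg and Watts, and are given in full. The principle that algebras over a unital operad are automatically pointed is also known; see [L2, §2.3.1].

## 2. Definitions and statement

Fix a commutative ring $K$. Fix a coloured symmetric operad $P$ in sets which is *unital*: each colour $c$ has exactly one nullary operation $*_c$. Bold letters denote tuples, and $*$ also denotes any tuple of nullary operations.

### Theories

A *theory* is a $P$-algebra in the symmetric monoidal category of $K$-algebras. It consists of algebras $A_c$ and homomorphisms $A_f:\bigotimes_iA_{c_i}\to A_t$ for operations $f:\mathbf c\to t$, compatible with composition, identities and permutations. Theories form a category $\mathbf{Th}$.

For an orthogonal category $\overline{\mathbf C}$, take the operad whose operations are the tuples $f=(f_i:c_i\to t)$ of pairwise orthogonal morphisms. Putting $*$ in every slot of $f$ except the $i$-th gives $f_i$. This forces
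$$A_f(a_1\otimes\dots\otimes a_n)=A_{f_1}(a_1)\cdots A_{f_n}(a_n).$$
For a functor $A$ from $\mathbf C$ to algebras, this formula defines a theory exactly when orthogonal morphisms have commuting images. So in this case $\mathbf{Th}=\mathbf{AQFT}(\overline{\mathbf C})$, as in [BPSW, Theorem 2.9].

### 2-theories

A *multifunctor* is a functor $F:D_1\times\dots\times D_n\to D$ between cocomplete $K$-linear categories that is linear and cocontinuous in each variable. For $n=0$ it is an object of $D$.

We write $F(\mathbf G)$ for substitution and $F\sigma$ for permutation of variables. We use the same notation for natural transformations, with $\circ$ for vertical composition. In particular, $\alpha(\mathbf x)$ is the component of $\alpha$ at a tuple of objects.

The following definitions are those of [BPSW, Remark 3.4 and Appendix A]. A *2-theory* $X$ consists of cocomplete $K$-linear categories $X_c$, multifunctors $X_f:\prod_iX_{c_i}\to X_t$, and natural isomorphisms
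$$\mu_{f,\mathbf g}:X_f(X_{\mathbf g})\Rightarrow X_{f(\mathbf g)},\qquad \lambda_c:\mathrm{id}\Rightarrow X_{1_c},\qquad s_{f,\sigma}:X_f\sigma\Rightarrow X_{f\sigma}.$$
These satisfy
$$
\begin{aligned}
&\text{(A1)}&&\mu_{f(\mathbf g),\mathbf h}\circ\mu_{f,\mathbf g}(X_{\mathbf h})=\mu_{f,\mathbf g(\mathbf h)}\circ X_f(\mu_{\mathbf g,\mathbf h}),\\
&\text{(A2)}&&\mu_{1_t,f}\circ\lambda_t(X_f)=1,\qquad \mu_{f,\mathbf 1}\circ X_f(\lambda_{\mathbf c})=1,\\
&\text{(A3)}&&s_{f,e}=1,\qquad s_{f,\sigma\tau}=s_{f\sigma,\tau}\circ(s_{f,\sigma}\tau),\\
&\text{(A4)}&&s_{f(\mathbf g),\bar\sigma}\circ(\mu_{f,\mathbf g}\bar\sigma)=\mu_{f\sigma,\mathbf g\sigma}\circ s_{f,\sigma}(X_{\mathbf g\sigma}),\\
&\text{(A5)}&&s_{f(\mathbf g),\bar\tau}\circ(\mu_{f,\mathbf g}\bar\tau)=\mu_{f,(g_i\tau_i)_i}\circ X_f\big((s_{g_i,\tau_i})_i\big).
\end{aligned}
$$
Here $\bar\sigma$ is the block permutation induced by $\sigma$, and $\bar\tau=\tau_1\oplus\dots\oplus\tau_n$.

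A *1-morphism* $\zeta:X\to Y$ consists of linear cocontinuous functors $\zeta_c:X_c\to Y_c$ and natural isomorphisms $\zeta_f:Y_f(\zeta_{\mathbf c})\Rightarrow\zeta_t(X_f)$. Writing $\mathbf b$ for the inputs of $f(\mathbf g)$, we require
$$
\begin{aligned}
&\text{(B1)}&&\zeta_t(\mu_{f,\mathbf g})\circ\zeta_f(X_{\mathbf g})\circ Y_f(\zeta_{\mathbf g})=\zeta_{f(\mathbf g)}\circ\mu_{f,\mathbf g}(\zeta_{\mathbf b}),\\
&\text{(B2)}&&\zeta_{1_c}\circ\lambda_c(\zeta_c)=\zeta_c(\lambda_c),\\
&\text{(B3)}&&\zeta_t(s_{f,\sigma})\circ(\zeta_f\sigma)=\zeta_{f\sigma}\circ s_{f,\sigma}(\zeta_{\mathbf c\sigma}).
\end{aligned}
$$
Composition is given by $(\kappa\zeta)_c=\kappa_c\zeta_c$ and $(\kappa\zeta)_f=\kappa_t(\zeta_f)\circ\kappa_f(\zeta_{\mathbf c})$.

A *2-morphism* $\Gamma:\zeta\Rightarrow\kappa$ consists of natural transformations $\Gamma_c:\zeta_c\Rightarrow\kappa_c$, not assumed invertible, such that
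$$\text{(C)}\qquad \Gamma_t(X_f)\circ\zeta_f=\kappa_f\circ Y_f(\Gamma_{\mathbf c}).$$

This defines a 2-category $\mathbf{2Th}$. For the operad of $\overline{\mathbf C}$, the 2-category $\mathbf{2AQFT}(\overline{\mathbf C})$ is the full sub-2-category of those $X$ with all $X_c$ locally presentable.

### The theorem

A *pointed category* is a cocomplete $K$-linear category $D$ with a chosen object $d$. For $M\in D$ put $|M|=D(d,M)$, a right $\operatorname{End}(d)$-module. Call $(D,d)$ *affine* if
$$|-|:D\longrightarrow\mathrm{Mod}_{\operatorname{End}(d)}$$
is an equivalence. Up to equivalence, the affine pointed categories are the pairs $(\mathrm{Mod}_B,B)$. We identify an algebra $B$ with $\operatorname{End}_B(B)$ by left multiplication. This identification is the unit $\eta$ of [BPSW].

In a 2-theory $X$, each $X_c$ is pointed by $x_c:=X_{*_c}$. Call $X$ *affine* if every $(X_c,x_c)$ is affine.

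**Theorem.** *The assignments $(\pi X)_c=\operatorname{End}(x_c)$ and $(\iota A)_c=\mathrm{Mod}_{A_c}$ extend to a 2-functor $\pi:\mathbf{2Th}\to\mathbf{Th}$ and a pseudofunctor $\iota:\mathbf{Th}\to\mathbf{2Th}$ with the following properties.*

1. *If $X$ is affine and $Y$ is arbitrary, then*
$$\pi:\mathbf{2Th}(X,Y)\longrightarrow\mathbf{Th}(\pi X,\pi Y)$$
*is surjective on objects and fully faithful. The target is regarded as a discrete category.*
2. *We have $\pi\iota=\mathrm{id}$, and the equivalences $\mathbf{2Th}(\iota A,Y)\simeq\mathbf{Th}(A,\pi Y)$ form a biadjunction $\iota\dashv\pi$. It exhibits $\mathbf{Th}$ as a coreflective full 2-subcategory of $\mathbf{2Th}$.*

Module categories are locally presentable, and we will see that $\pi$ and $\iota$ agree with those of [BPSW]. So the theorem restricts to [BPSW, Theorem 4.3].

## 3. Pointed multifunctors

A *pointed multifunctor* from $(D_1,d_1),\dots,(D_n,d_n)$ to $(D,d)$ is a multifunctor $F$ together with an isomorphism $u_F:d\to F(\mathbf d)$. A natural transformation $\alpha:F\Rightarrow G$ is *pointed* if
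$$\alpha(\mathbf d)\circ u_F=u_G.$$

We point composites, identities and permutations by
$$u_{F(\mathbf G)}=F(u_{\mathbf G})\circ u_F,\qquad u_{\mathrm{id}}=1,\qquad u_{F\sigma}=u_F.$$
With these pointings, substitution is still strictly associative, unital and equivariant, by functoriality of $F$.

Pointed transformations include the identities and are closed under vertical composition and permutation. They are also closed under substitution: for pointed $\alpha:F\Rightarrow F'$ and $\beta_i:G_i\Rightarrow G_i'$, naturality of $\alpha$ gives
$$F'(\boldsymbol\beta)\circ\alpha\circ F(u_{\mathbf G})\circ u_F=F'(\boldsymbol\beta\circ u_{\mathbf G})\circ\alpha\circ u_F=F'(u_{\mathbf G'})\circ u_{F'},$$
where the objects at which components are taken are suppressed.

A pointed multifunctor determines an algebra homomorphism
$$\pi F:\bigotimes_i\operatorname{End}(d_i)\to\operatorname{End}(d),\qquad a_1\otimes\dots\otimes a_n\mapsto u_F^{-1}\circ F(\mathbf a)\circ u_F.$$
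By the formulas for $u$, the assignment $F\mapsto\pi F$ respects substitution, identities and permutations.

**Lemma 1 (rigidity).** *Let $F,G$ be parallel pointed multifunctors in $n\ge0$ variables.*

*(a) If there is a pointed transformation $F\Rightarrow G$, then $\pi F=\pi G$.*

*(b) If $\pi F=\pi G$ and all inputs $(D_i,d_i)$ are affine, then there is exactly one pointed transformation $F\Rightarrow G$, and it is invertible.*

*In particular, parallel pointed transformations with affine inputs are equal.*

*Proof.* (a) The component at $\mathbf d$ is $u_Gu_F^{-1}$. Its naturality with respect to endomorphisms of $\mathbf d$ says that $\pi F=\pi G$.

(b) Put $A=\bigotimes_i\operatorname{End}(d_i)$. For $N\in D$, regard $|N|$ as a right $A$-module through $\pi F$. There is a map
$$
\begin{aligned}
D\big(F(\mathbf M),N\big)&\longrightarrow\operatorname{Hom}_A\big(|M_1|\otimes\dots\otimes|M_n|,\ |N|\big),\\
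h&\longmapsto\big(m_1\otimes\dots\otimes m_n\mapsto h\circ F(\mathbf m)\circ u_F\big),
\end{aligned}
$$
natural in $\mathbf M$ and $N$. Its values are $A$-linear by the definition of $\pi F$.

At $\mathbf M=\mathbf d$, the right side is $|N|$ and the map is the bijection $h\mapsto h\circ u_F$. Both sides turn colimits in each $M_i$ into limits. Since $D_i$ is affine, each $M_i$ is the cokernel of a map between direct sums of copies of $d_i$. Treating one variable at a time, we conclude that the map is always bijective.

The right side is the same for $G$. By the Yoneda lemma there is a unique natural transformation $\alpha:F\Rightarrow G$ such that
$$\alpha(\mathbf M)\circ F(\mathbf m)\circ u_F=G(\mathbf m)\circ u_G\qquad\text{for all }\mathbf m:\mathbf d\to\mathbf M,$$
and it is invertible. The case $\mathbf m=\mathrm{id}$ of this condition says that $\alpha$ is pointed. For any natural transformation, that case implies all the others by naturality. ∎

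**Lemma 2 (existence).** *If $(D_1,d_1)$ is affine, then every homomorphism $\varphi:\operatorname{End}(d_1)\to\operatorname{End}(d)$ equals $\pi F$ for some pointed $F:(D_1,d_1)\to(D,d)$.*

*Proof.* We may assume $(D_1,d_1)=(\mathrm{Mod}_A,A)$. Regard $|N|$ as an $A$-module through $\varphi$. If $M$ is the cokernel of a matrix $(a_{ij}):A^{(J)}\to A^{(I)}$, then $N\mapsto\operatorname{Hom}_A(M,|N|)$ is represented by the cokernel of $(\varphi(a_{ij})):d^{(J)}\to d^{(I)}$.

So $|-|:D\to\mathrm{Mod}_A$ has a linear left adjoint $F$, which is cocontinuous. We may take $F(A)=d$, with adjunction unit $\varphi:A\to|d|$. Naturality of the unit gives $F(a)=\varphi(a)$ for $a\in A$. Put $u_F=1$. ∎

## 4. Proof of the theorem

### The truncation

Point the multifunctors of a 2-theory $X$, and the components of a 1-morphism $\zeta:X\to Y$, by
$$u_{X_f}:=\mu_{f,*}^{-1}:x_t\to X_f(\mathbf x),\qquad u_{\zeta_c}:=\zeta_{*_c}:y_c\to\zeta_c(x_c).\tag{1}$$
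The second equation of (A2) gives $u_{X_{*_c}}=1$. The formula for $(\kappa\zeta)_{*_c}$ shows that $(\kappa\zeta)_c$ carries the composite pointing.

**Lemma 3.** *For all 2-theories, 1-morphisms and 2-morphisms, the transformations $\mu_{f,\mathbf g}$, $\lambda_c$, $s_{f,\sigma}$, $\zeta_f$ and $\Gamma_c$ are pointed.*

*Proof.* Rewrite five instances of the axioms using (1). In the third, use $s_{*_t,e}=1$.

| Instance | Equation |
|---|---|
| (A1), $\mathbf h=*$ | $\mu_{f,\mathbf g}(\mathbf x)\circ X_f(u_{X_{\mathbf g}})\circ u_{X_f}=u_{X_{f(\mathbf g)}}$ |
| (A2), $f=*_c$ | $\lambda_c(x_c)=u_{X_{1_c}}$ |
| (A4), $\mathbf g=*$ | $s_{f,\sigma}(\mathbf x\sigma)\circ u_{X_f}=u_{X_{f\sigma}}$ |
| (B1), $\mathbf g=*$ | $\zeta_f(\mathbf x)\circ Y_f(u_{\zeta_{\mathbf c}})\circ u_{Y_f}=\zeta_t(u_{X_f})\circ u_{\zeta_t}$ |
| (C), $f=*_c$ | $\Gamma_c(x_c)\circ u_{\zeta_c}=u_{\kappa_c}$ |

These are the five assertions. ∎

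Define $(\pi X)_f=\pi(X_f)$ and $(\pi\zeta)_c=\pi(\zeta_c)$, and apply Lemma 1(a).

* Applied to $\mu,\lambda,s$, it shows that $\pi X$ is a theory.
* Applied to $\zeta_f$, it shows that $\pi\zeta$ is a morphism of theories.
* Applied to $\Gamma_c$, it shows that $\pi\zeta=\pi\kappa$ whenever there is a 2-morphism $\zeta\Rightarrow\kappa$.

Since $\pi$ respects composites and identities of pointed functors, it is a 2-functor.

### Proof of part 1

Let $X$ be affine and let $\varphi:\pi X\to\pi Y$ be a morphism. By Lemma 2, choose pointed functors $\zeta_c:X_c\to Y_c$ with $\pi(\zeta_c)=\varphi_c$. Since $\varphi$ is a morphism, $Y_f(\zeta_{\mathbf c})$ and $\zeta_t(X_f)$ have the same image under $\pi$. Let $\zeta_f$ be the pointed isomorphism between them given by Lemma 1(b).

Each of (B1)–(B3) equates two parallel pointed transformations with affine inputs, by Lemma 3 and the closure properties of §3. Hence it holds, and $\zeta$ is a 1-morphism. Pointedness of $\zeta_{*_c}$ says that $\zeta_{*_c}$ is the chosen pointing of $\zeta_c$. So (1) recovers that pointing, and $\pi\zeta=\varphi$.

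Now let $\zeta,\kappa:X\to Y$ be any 1-morphisms with $\pi\zeta=\pi\kappa$. By Lemma 1(b) there is exactly one family of pointed transformations $\Gamma_c:\zeta_c\Rightarrow\kappa_c$. It satisfies (C), since both sides of (C) are pointed with affine inputs. Every 2-morphism is such a family by Lemma 3. So there is exactly one 2-morphism $\zeta\Rightarrow\kappa$. By symmetry and uniqueness it is invertible. This proves part 1.

### Proof of part 2

For a homomorphism $\varphi:B_1\otimes\dots\otimes B_n\to B$, put
$$\varphi_!(M_1,\dots,M_n)=(M_1\otimes\dots\otimes M_n)\otimes_{B_1\otimes\dots\otimes B_n}B,$$
pointed by $b\mapsto(1\otimes\dots\otimes1)\otimes b$. For $n=0$, take the object $B$ with the identity pointing. Then $\pi(\varphi_!)=\varphi$.

For a theory $A$, put $(\iota A)_f=(A_f)_!$. The axioms of $A$ and Lemma 1(b) supply pointed isomorphisms $\mu,\lambda,s$. Each equation in (A1)–(A5) holds, since both sides are pointed with affine inputs. Pointedness of $\mu_{f,*}$ says that (1) recovers the chosen pointing of $(A_f)_!$. Thus $\iota A$ is an affine 2-theory with $\pi\iota A=A$.

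For a morphism $\varphi$ of theories, let $\iota\varphi$ be the 1-morphism constructed in part 1 from the pointed functors $(\varphi_c)_!$. Then $\pi\iota\varphi=\varphi$. Part 1 supplies invertible 2-morphisms $\iota\psi\circ\iota\varphi\Rightarrow\iota(\psi\varphi)$ and $1\Rightarrow\iota1$. They satisfy the pseudofunctor axioms, because parallel 2-morphisms out of an affine 2-theory are equal.

Part 1 with $X=\iota A$ now gives equivalences $\mathbf{2Th}(\iota A,Y)\to\mathbf{Th}(A,\pi Y)$. They are natural in both variables, because
$$\pi(\kappa\circ\zeta\circ\iota\varphi)=\pi\kappa\circ\pi\zeta\circ\varphi.$$
Their targets are discrete, so pseudonaturality imposes no further condition. This is the biadjunction, and its unit is the identification $A=\pi\iota A$.

Finally, $\iota:\mathbf{Th}(A,A')\to\mathbf{2Th}(\iota A,\iota A')$ is a section of an equivalence, hence an equivalence. So $\iota$ is fully faithful. ∎

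### Agreement with the original constructions

Our formulas for $\pi$ are those of [BPSW, §4.1]. The inclusion of [BPSW, §4.2] has the same categories and functors as ours. Its structure isomorphisms are composites of the canonical isomorphisms of tensor products, including
$$M\cong M\otimes_BB,\qquad (M\otimes_BB')\otimes_{B'}B''\cong M\otimes_BB''.$$
Each of these sends a tensor of units to a tensor of units. The structure isomorphisms are therefore pointed, and by Lemma 1 they equal ours.

## 5. Truncated theories and the Hopf–Galois criterion

The counit $\epsilon:\iota\pi Y\to Y$ is determined up to isomorphism by $\pi\epsilon=\mathrm{id}$. Following [BPSW], call $Y$ *truncated* if $\epsilon$ is an equivalence.

**Corollary 4.** *A 2-theory is truncated if and only if it is affine.*

*Proof.* If $\epsilon$ is an equivalence, its components are pointed equivalences from module categories, so $Y$ is affine. Conversely, let $Y$ be affine. Part 1 of the theorem gives $\delta:Y\to\iota\pi Y$ with $\pi\delta=\mathrm{id}$. It also gives $\delta\epsilon\cong1$ and $\epsilon\delta\cong1$. ∎

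Let a finite group $G$ act on an algebra $R$, with invariant subalgebra $R^G$. The extension $R^G\subseteq R$ is *Hopf–Galois* for the function Hopf algebra of $G$ if the map
$$\beta:R\otimes_{R^G}R\to\operatorname{Map}(G,R),\qquad a\otimes a'\mapsto\big(g\mapsto a\,g(a')\big),$$
is bijective. Write $G\text{-}\mathrm{Mod}_R$ for the category of right $R$-modules with a linear $G$-action satisfying $g(va)=g(v)g(a)$.

If $G$ acts on an AQFT $A$, the categorified orbifold theory of [BPSW, §5] has the pointed categories $(G\text{-}\mathrm{Mod}_{A_c},A_c)$. The following statement therefore contains [BPSW, Theorem 5.11].

**Corollary 5.** *Suppose that the order of $G$ is invertible in $K$. A 2-theory with pointed categories $(G\text{-}\mathrm{Mod}_{A_c},A_c)$ is truncated if and only if every extension $A_c^G\subseteq A_c$ is Hopf–Galois.*

*Proof.* By Corollary 4, it suffices to show that $(G\text{-}\mathrm{Mod}_R,R)$ is affine exactly when $\beta$ is bijective. This is classical descent (compare [S]), and we give the argument.

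Put $B=R^G$. Here $\operatorname{End}(R)=B$ and $|V|=V^G$. The functor $(-)^G$ has left adjoint $W\mapsto W\otimes_BR$. Averaging over $G$ makes $V^G$ a natural direct summand of the $B$-module $V$, so $(-)^G$ is cocontinuous. Averaging also gives $(W\otimes_BR)^G=W\otimes_BR^G=W$, so the unit is invertible. Hence the category is affine exactly when the counit
$$\varepsilon_V:V^G\otimes_BR\to V,\qquad v\otimes a\mapsto va,$$
is bijective for every $V$.

Let $Q=\operatorname{Map}(G,R)$, with $(qa)(g)=q(g)\,g(a)$ and $(hq)(g)=q(gh)$. Its invariants are the constant functions, and $\varepsilon_Q=\beta$. So bijectivity of $\beta$ is necessary.

As an $R$-module, $Q$ is free on the $G$-translates of the indicator function of the identity. Hence $\operatorname{Hom}(Q,V)\cong V$, and every $V$ is the cokernel of a map between direct sums of copies of $Q$. The source and target of $\varepsilon_V$ are cocontinuous in $V$. So bijectivity of $\beta$ is also sufficient. ∎
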